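\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\PGL}{\mathop{\mathrm{PGL}}}
\newcommand{\PSL}{\mathop{\mathrm{PSL}}}
\newcommand{\PG}{\mathop{\mathrm{PG}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}

\begin{document}

\title{A short proof of the Erd\H{o}s-Ko-Rado theorem for $\PGL(2,q)$
  acting on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meagher and Spiga proved that a subset of $\PGL(2,q)$, any two
elements of which agree at some point of the projective line, has at
most $q(q-1)$ elements, with equality only for the cosets of point
stabilizers. We give a short elementary proof that treats all prime
powers $q$ at once and uses no characters, eigenvalues or rank
computations. An extremal set is sharply transitive on
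$\mathbb{F}_{q^2}\setminus\mathbb{F}_q$, and a single polynomial
identity then shows that it is a coset of a subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado~\cite{ErKoRa} determines how
large a family of pairwise intersecting $k$-subsets of a finite set
can be. It has analogues for many other objects, and the one studied
here concerns permutations.

A subset $S$ of a permutation group $G$ is \emph{intersecting} if
$s^{-1}t$ has a fixed point for all $s,t\in S$. Equivalently, $S$ is
independent in the \emph{derangement graph} $\Gamma_G$, which has
vertex set $G$ and joins $s$ to $t$ when $s^{-1}t$ is
fixed-point-free. The obvious examples are the cosets of point
stabilizers. In the symmetric group these are the only intersecting
sets of maximum size, by results of Cameron and Ku~\cite{CaKu} and of
Larose and Malvenuto~\cite{LaMa}. Meagher and Spiga~\cite{MeSp}
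obtained the same conclusion for $\PGL(2,q)$ acting on the projective
line $\mathbb{P}_q=\mathbb{F}_q\cup\{\infty\}$.

\begin{theorem}[Meagher and Spiga]\label{main}
Let $q$ be a prime power and let $S\subseteq\PGL(2,q)$ be intersecting
on $\mathbb{P}_q$. Then $|S|\leq q(q-1)$, and $|S|=q(q-1)$ precisely
when $S$ is a coset of the stabilizer of a point of $\mathbb{P}_q$.
\end{theorem}

The difficulty is in the case of equality. The proof in~\cite{MeSp}
follows the method of Godsil and Meagher~\cite{GoMe}. It uses the
character tables of $\PGL(2,q)$ and $\PSL(2,q)$, Hoffman's bound, and
the rank of a matrix whose entries depend on cross-ratios, and it
treats even and odd $q$ separately. For $q\geq 9$, an equivalent
statement on blocking sets in $\PG(3,q)$ is contained in earlier work
of Biondi, Lo Re and Storme~\cite{BiLoSt}. For large $q$, the theorem
also follows from a stability result of Adriaensen~\cite{Ad}.

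The purpose of this paper is to prove Theorem~\ref{main} using only
basic facts about polynomials and Sylow's theorem. We let $\PGL(2,q)$
act on the $q(q-1)$ points of $\mathbb{F}_{q^2}\setminus\mathbb{F}_q$.
The bound is then immediate, and a set attaining it is sharply
transitive on these points. The main step is to show that a finite
sharply transitive set of linear fractional transformations containing
the identity is the stabilizer of a rational function, and hence a
group.

The closest precedent for this step is the theorem that a subset of
$\PGL(2,q)$ which is sharply transitive on $\mathbb{P}_q$ itself is a
coset of a subgroup. This comes from work of Thas~\cite{Th}, Bader and
Lunardon~\cite{BaLu}, and Bonisoli and Korchm\'aros~\cite{BoKo}, and
Eberhard~\cite{Eb} has given a short proof based on a version of
Segre's lemma of tangents. That theorem concerns a different action and
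we do not use it; it is a second consequence of our argument. Our tools
are familiar ones. The product that we form is a polynomial of the kind
introduced by R\'edei~\cite{Re}, and we reduce it as in the proof of
the Combinatorial Nullstellensatz~\cite{Al}. The resulting identity is
classical when $S$ is already known to be a finite group; the point
here is that it follows from sharp transitivity alone.

Section~\ref{generalresults} proves the result on sharply transitive
sets over an arbitrary field. Section~\ref{pgl2q} contains two easy
lemmas on $\PGL(2,q)$, and Theorem~\ref{main} is deduced in
Section~\ref{mainSec}. Section~\ref{comments}, which is not needed for
the proof, discusses related results.

\section{General results}\label{generalresults}

Let $K$ be a field. We identify $\PGL(2,K)$ with the group, under
composition, of the rational functions
\[
g(X)=\frac{aX+b}{cX+d}\in K(X),\qquad ad-bc\neq 0.
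\]
This group acts on $K\cup\{\infty\}$, and only the identity fixes three
distinct points. A subset $S$ of $\PGL(2,K)$ is \emph{sharply
transitive} on a subset $\Omega$ of $K\cup\{\infty\}$ if, for each
$z\in\Omega$, the map $s\mapsto s(z)$ is a bijection from $S$ onto
$\Omega$.

\begin{proposition}\label{group}
Let $\Omega$ be a non-empty finite subset of $K$. If
$S\subseteq\PGL(2,K)$ is sharply transitive on $\Omega$ and contains
the identity, then $S$ is a subgroup of $\PGL(2,K)$.
\end{proposition}

\begin{proof}
Put $n=|\Omega|=|S|$. For each $s\in S$ write
$s(X)=(a_sX+b_s)/(c_sX+d_s)$, and define the non-zero polynomials
\[
h(X)=\prod_{z\in\Omega}(X-z),\qquad A(X)=\prod_{s\in S}(c_sX+d_s),
\]
\[
F(X,Y)=\prod_{s\in S}\bigl((c_sX+d_s)Y-(a_sX+b_s)\bigr)
      =A(X)\prod_{s\in S}\bigl(Y-s(X)\bigr).
\]
For $z\in\Omega$, the values $s(z)$ run once through $\Omega$, so
$F(z,Y)=A(z)h(Y)$. Hence the coefficient of each power of $Y$ in
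$F(X,Y)-A(X)h(Y)$ is a polynomial in $X$ of degree at most $n$ that
vanishes on $\Omega$, that is, a scalar multiple of $h(X)$. Therefore
\[
F(X,Y)=A(X)h(Y)+h(X)B(Y)
\]
for some $B\in K[Y]$. As $S$ contains the identity, $F(X,X)=0$, and
this gives $B=-A$. We have shown that
\begin{equation}\label{identity}
A(X)\prod_{s\in S}\bigl(Y-s(X)\bigr)=A(X)h(Y)-h(X)A(Y).
\end{equation}

Now let $g\in\PGL(2,K)$ and substitute $Y=g(X)$ in~\eqref{identity}.
The left-hand side is zero in $K(X)$ if and only if $g\in S$. Since
$g(X)$ is not constant, $h(g(X))\neq 0$. Dividing by $h(X)h(g(X))$, we
see that the right-hand side is zero if and only if $f(g(X))=f(X)$,
where $f=A/h$. Thus
\[
S=\{g\in\PGL(2,K)\mid f\circ g=f\},
\]
which is a subgroup.
\end{proof}

\section{$\PGL(2,q)$}\label{pgl2q}

From here on, $G=\PGL(2,q)$ and
$\Omega=\mathbb{F}_{q^2}\setminus\mathbb{F}_q$, so that
$|\Omega|=q(q-1)$. We regard $G$ as a subgroup of $\PGL(2,q^2)$. It
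preserves $\mathbb{P}_q$, and so it also preserves $\Omega$, the
complement of $\mathbb{P}_q$ in $\mathbb{F}_{q^2}\cup\{\infty\}$. Since
$G$ has order $q(q^2-1)$ and is transitive on $\mathbb{P}_q$, the
stabilizer of a point of $\mathbb{P}_q$ has order $q(q-1)$.

\begin{lemma}\label{bound}
If $S\subseteq G$ is intersecting on $\mathbb{P}_q$, then
$|S|\leq q(q-1)$. If equality holds, then $S$ is sharply transitive on
$\Omega$.
\end{lemma}

\begin{proof}
Let $z\in\Omega$, and suppose that $s(z)=t(z)$ with $s,t\in S$. Then
$s^{-1}t$ fixes $z$. Its coefficients lie in $\mathbb{F}_q$, so it also
fixes $z^q\in\Omega\setminus\{z\}$. By hypothesis it has a third fixed
point in $\mathbb{P}_q$, whence $s=t$. So $s\mapsto s(z)$ is an
injection from $S$ into $\Omega$, and both claims follow.
\end{proof}

\begin{lemma}\label{stabilizer}
A subgroup $H$ of $G$ of order $q(q-1)$ is the stabilizer of a point of
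$\mathbb{P}_q$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $\mathbb{F}_q$. The $q$ translations
$X+b$, with $b\in\mathbb{F}_q$, form a Sylow $p$-subgroup of $G$. As
$q$ divides $|H|$, Sylow's theorem allows us to assume, after
conjugating $H$, that $H$ contains them. They are transitive on
$\mathbb{F}_q$, so either $H$ fixes $\infty$ or $H$ is transitive on
$\mathbb{P}_q$. The second case is impossible, because $q+1$ does not
divide $q(q-1)=(q+1)(q-2)+2$. Hence $H$ lies in the stabilizer of
$\infty$, and the two groups have the same order.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainSec}

The bound is part of Lemma~\ref{bound}, and every coset of a point
stabilizer is an intersecting set of size $q(q-1)$. Conversely, let $S$
be an intersecting set of this size and choose $t\in S$. Then $t^{-1}S$
is intersecting, has size $q(q-1)$ and contains the identity. By
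Lemma~\ref{bound} it is sharply transitive on $\Omega$, so it is a
subgroup by Proposition~\ref{group}, applied with $K=\mathbb{F}_{q^2}$.
By Lemma~\ref{stabilizer} this subgroup is the stabilizer of a point of
$\mathbb{P}_q$, and $S$ is one of its cosets.\qed

\section{Comments}\label{comments}

The bound in Lemma~\ref{bound} is a reformulation of a known argument.
The stabilizer $G_z$ of a point $z\in\Omega$ is generated by a Singer
cycle, and its $q(q-1)$ left cosets partition $\Gamma_G$ into cliques,
as in the last section of~\cite{MeSp}. Labelling these cliques by the
points of $\Omega$ is what makes polynomials available in the case of
equality.

The same cliques give the link with~\cite{BiLoSt}. View the non-zero
$2\times 2$ matrices, up to scalars, as the points of $\PG(3,q)$. Then
$G$ is the complement of the hyperbolic quadric $ad-bc=0$, and the
lines missing the quadric are the cosets of the groups $G_z$, for
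$z\in\Omega$. So a set of $q(q-1)$ points meets all these lines if and
only if it is a subset of $G$ that is sharply transitive on $\Omega$.
Such a set is intersecting, since an element of $G$ with no fixed point
in $\mathbb{P}_q$ has one in $\Omega$. Together with Lemma~\ref{bound},
this shows that the blocking sets of size $q(q-1)$ are exactly the
extremal sets of Theorem~\ref{main}.

Proposition~\ref{group} also gives a quick proof of the theorem
of~\cite{BaLu,BoKo,Th} mentioned in the introduction.

\begin{corollary}\label{flocks}
If $S\subseteq\PGL(2,q)$ is sharply transitive on $\mathbb{P}_q$ and
contains the identity, then $S$ is a subgroup.
\end{corollary}

\begin{proof}
Choose $z\in\Omega$ and let $u(X)=1/(X-z)$, an element of
$\PGL(2,q^2)$. Then $u(\mathbb{P}_q)\subseteq\mathbb{F}_{q^2}$, and
$uSu^{-1}$ is sharply transitive on $u(\mathbb{P}_q)$. By
Proposition~\ref{group}, $uSu^{-1}$ is a subgroup, and hence so is $S$.
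\end{proof}

Finally, our argument needs the maps $s\mapsto s(z)$ to be onto
$\Omega$. As it stands, it therefore gives no stability result of the
kind proved in~\cite{Ad}. Nor does it apply to $\PSL(2,q)$ with $q$
odd, where a largest intersecting set has only $|\Omega|/2$ elements.
For $q>3$, those sets were classified by Long, Plaza, Sin and
Xiang~\cite{LoPlSiXi}. We do not know whether some variant
of~\eqref{identity} yields an elementary proof of their theorem.

\end{document}
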